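\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\dw}{\textnormal{d}_{\textnormal{W}}}
\newcommand{\dH}{\textnormal{d}_{\textnormal{H}}}
\DeclareMathOperator*{\argmax}{argmax}

\title{A short proof of the local continuity of log-concave projection, with optimal dependence on dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The log-concave projection of a distribution on $\R^d$ is the log-concave density with the largest expected log-likelihood. Barber and Samworth showed that this map is locally H\"older-(1/4) continuous from Wasserstein distance to Hellinger distance. We give a short, elementary proof of their theorem. It replaces their geometric estimates with one integration by parts, and uses the optimality of the projection only through comparisons with a dilation and with a geometric mean. The proof yields the constant $4d^{1/4}$, whereas the original constant grows at least exponentially in $d$. An example shows that the order $d^{1/4}$ is optimal.
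\end{abstract}

\section{Introduction}\label{sec:intro}

Shape constraints make it possible to estimate a density by maximum likelihood, with no parametric model and no tuning parameter. Under the constraint of log-concavity, the estimator is obtained by applying a fixed map, the log-concave projection, to the empirical distribution. A modulus of continuity for this map therefore turns convergence rates for the empirical distribution into rates for the estimator, whether or not the model is correct.

\citet{BS} found the sharp modulus in each fixed dimension. Their proof passes through a chain of estimates on the moments and level sets of log-concave densities. The aim of this paper is to prove their theorem without any of these estimates.

\subsection{Background}

\subsubsection{Notation}
We write $\norm{\cdot}$ for the Euclidean norm, $\mathbb{S}_{d-1}$ for the unit sphere in $\R^d$, $\E_P$ for expectation when $X\sim P$, and $\mu_P=\E_P[X]$. Integrals are over $\R^d$ with respect to Lebesgue measure unless indicated otherwise. The Wasserstein distance $\dw(P,Q)$ is the infimum of $\E\norm{X-X'}$ over couplings of $X\sim P$ and $X'\sim Q$. Directly from this definition, if $P$ and $Q$ have finite means, then
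\begin{equation}\label{eqn:lip}
\bigl|\E_P[h(X)]-\E_Q[h(X)]\bigr|\leq L\,\dw(P,Q)\quad\text{for every $L$-Lipschitz $h:\R^d\to\R$.}
\end{equation}
For nonnegative integrable functions $f,g$, the Hellinger distance is given by $\dH^2(f,g)=\int(\sqrt f-\sqrt g)^2$. It obeys the triangle inequality, and $\dH(f,g)\leq\sqrt2$ when $f$ and $g$ are densities.

\subsubsection{The log-concave projection}
Let $\Pcal_d$ consist of the distributions on $\R^d$ that have a finite mean and are not concentrated on an affine hyperplane, and let $\Fcal_d$ consist of the upper semi-continuous log-concave densities on $\R^d$. We take two facts from the literature. The first defines the projection: for each $P\in\Pcal_d$, the maximizer
\begin{equation}\label{eqn:def}
\psi^*(P)=\argmax_{f\in\Fcal_d}\E_P[\log f(X)]
\end{equation}
exists and is unique, and the maximum is finite \citep[Theorem~2.2]{DSS}. The second is that each $f\in\Fcal_d$ has exponential tails: there are $a\in\R$ and $b>0$, depending on $f$, such that
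\begin{equation}\label{eqn:tails}
\log f(x)\leq a-b\norm{x}\quad\text{for all }x\in\R^d
\end{equation}
\citep[Lemma~1]{CS}. In particular, $f$ attains its maximum. The values of $a$ and $b$ will not enter any bound.

\paragraph{Summary of contributions}
We prove the main theorem of \citet{BS} in full generality, with an explicit constant (Theorem~\ref{thm:main}), from \eqref{eqn:def}, \eqref{eqn:tails} and basic properties of concave functions. We also show that this constant is optimal up to a universal factor (Theorem~\ref{thm:lower}).

\subsection{Outline of paper}
Section~\ref{sec:results} states the two theorems, and Section~\ref{sec:prior} compares our argument with earlier ones. Section~\ref{sec:proof} contains the entire proof of Theorem~\ref{thm:main}. The example behind Theorem~\ref{thm:lower} is verified in Appendix~\ref{app:lower}.

\section{Main results}\label{sec:results}

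Following \citet{BS}, we measure the spread of $P\in\Pcal_d$ in its thinnest direction by
\[
\eps_P=\inf_{u\in\mathbb{S}_{d-1}}\E_P\bigl|u^\top(X-\mu_P)\bigr|.
\]
This is the infimum of a continuous positive function on a compact set, so $\eps_P>0$.

\begin{theorem}\label{thm:main}
Let $d\geq1$ and $P,Q\in\Pcal_d$. Then
\[
\dH\bigl(\psi^*(P),\psi^*(Q)\bigr)\leq 4d^{1/4}\cdot\left[\frac{\dw(P,Q)}{\max\{\eps_P,\eps_Q\}}\right]^{1/4}.
\]
\end{theorem}

\noindent With an unspecified constant $C_d$ in place of $4d^{1/4}$, this is Theorem~2 of \citet{BS}.\footnote{We number the results of that paper as in its arXiv version.} Their affine-invariant form of the bound, and their risk bound for the maximum likelihood estimator when $d\geq2$, are deduced from that theorem and so inherit the new constant.

\subsection{A matching lower bound}
\citet[Theorem~4]{BS} showed that the exponent $1/4$ on the Wasserstein distance cannot be increased. The next result shows that the power of $d$ cannot be decreased.

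\begin{theorem}\label{thm:lower}
For each $d\geq1$ there are $P\in\Pcal_d$ and $(Q_\lambda)_{\lambda>0}\subseteq\Pcal_d$, with $\dw(P,Q_\lambda)\to0$ as $\lambda\to\infty$, such that
\[
\liminf_{\lambda\to\infty}\ \dH\bigl(\psi^*(P),\psi^*(Q_\lambda)\bigr)\cdot\left[\frac{\dw(P,Q_\lambda)}{\max\{\eps_P,\eps_{Q_\lambda}\}}\right]^{-1/4}\geq 3^{-1/8}d^{1/4}.
\]
\end{theorem}

\noindent The best constant $C_d$ thus lies between $0.87\,d^{1/4}$ and $4\,d^{1/4}$. In the example, $P$ is uniform on the vertices of a cube, and $Q_\lambda$ adds a short exponential tail to each coordinate.

\section{Relationship with prior work}\label{sec:prior}

Continuity of $\psi^*$ was established by \citet{DSS}, using Lipschitz approximations of concave functions. \citet{BS} made this approach quantitative; see \citet{Sam} for a recent survey. Theirs is the only earlier proof of the H\"older bound that we know, and we keep its plan: replace each log-density by an $L$-Lipschitz majorant, show that this adds mass $O(1/L)$, and balance that error against the cost $L\,\dw(P,Q)$ arising from \eqref{eqn:lip}.

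Most of the work lies in bounding the added mass. Barber and Samworth first compare the moments of $P$ and $\psi^*(P)$, using convex ordering, affine equivariance, and the bounds of \citet{LV} and \citet{Fre} for isotropic log-concave densities. From this they obtain a ball on which the projection is at least $b_d$ times its maximum. They then estimate the volumes of neighborhoods of level sets, with the help of a measurable selection theorem and Steiner's formula. These steps occupy their Lemmas~7, 9, 10 and 15--17 and Corollary~8. All of them are replaced here by Lemmas~\ref{lem:dilation} and~\ref{lem:key}. The ball is also the source of an exponential loss: their constant is at least $b_d^{-1/4}$, and a product of exponential densities shows that $b_d\leq e^{-d}$.

Our argument rests on the observation that mass is added only where the majorant has slope $L$, so that it suffices to bound the \emph{average} slope. Such gradient bounds are known in convex geometry. \citet[Lemma~11]{EK} proved that $\int\norm{\nabla f}\leq Cd$ for smooth isotropic log-concave densities, with $C$ universal, and \citet{EGT} give another proof and further applications. Combining the tangent-plane inequality with integration by parts is a standard device in that literature; see also \citet{CK}. Our variation is to average the tangent-plane inequality over an independent draw from $P$ itself. This brings in the spread of $P$ directly, so we need neither a ball nor a covariance matrix.

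The remaining ingredients also have precedents. The quantity $\eta_P$ below appears, up to normalization, in \citet[Section~3]{San}. Lemma~\ref{lem:dilation} is a form of the known bound $-\int f\log f\leq d-\log\max f$ for log-concave densities \citep[e.g.,][]{BM}. A version with an unspecified constant is Lemma~19 of \citet{BS}, who use it for their univariate risk bound but not for the continuity theorem. Finally, normalized geometric means were used by \citet{CSS} to prove uniqueness of the maximum likelihood estimator. A quantitative use of the same comparison takes the place of the four Kullback--Leibler bounds in Corollary~11 of \citet{BS}.

\section{Proof of the upper bound}\label{sec:proof}

\subsection{Preliminary bounds}

\subsubsection{Distance from hyperplanes}
It is convenient to work with the smallest mean distance from $X$ to an affine hyperplane,
\[
\eta_P=\inf_{u\in\mathbb{S}_{d-1},\,c\in\R}\E_P\bigl|u^\top X-c\bigr|.
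\]
Since $|c-u^\top\mu_P|\leq\E_P|u^\top X-c|$, the triangle inequality gives $\eta_P\geq\eps_P/2>0$. Each function $x\mapsto|u^\top x-c|$ is $1$-Lipschitz, so \eqref{eqn:lip} gives $|\eta_P-\eta_Q|\leq\dw(P,Q)$. Hence
\begin{equation}\label{eqn:eta}
\min\{\eta_P,\eta_Q\}\geq\tfrac12\max\{\eps_P,\eps_Q\}-\dw(P,Q).
\end{equation}

\subsubsection{Comparison with a dilation}

\begin{lemma}\label{lem:dilation}
Let $P\in\Pcal_d$, $\phi=\log\psi^*(P)$ and $M=\max\phi$. Then $\E_P[M-\phi(X)]\leq d$.
\end{lemma}

\begin{proof}
Choose $m$ with $\phi(m)=M$. For $t\in(0,1)$, the function $x\mapsto t^de^{\phi(tx+(1-t)m)}$ belongs to $\Fcal_d$. By \eqref{eqn:def} and concavity,
\[
\E_P[\phi(X)]\geq d\log t+\E_P\bigl[\phi\bigl(tX+(1-t)m\bigr)\bigr]\geq d\log t+t\,\E_P[\phi(X)]+(1-t)M.
\]
Thus $\E_P[M-\phi(X)]\leq d\log(1/t)/(1-t)$, and we let $t\uparrow1$.
\end{proof}

\subsection{Key lemma: the mass of the Lipschitz majorant}
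For $\phi$ and $M$ as in Lemma~\ref{lem:dilation} and for $L>0$, set
\[
\phi^L(y)=\max_{x\in\R^d}\bigl\{\phi(x)-L\norm{x-y}\bigr\}.
\]
The maximum is attained, by upper semi-continuity and \eqref{eqn:tails}. The expression in braces is jointly concave in $(x,y)$ and $L$-Lipschitz in $y$, so $\phi^L$ is concave and $L$-Lipschitz. Also $\phi\leq\phi^L\leq M$, and \eqref{eqn:tails} gives $\phi^L(y)\leq a-\min\{b,L\}\norm{y}$. At almost every $y$ the gradient $\nabla\phi^L(y)$ exists, has norm at most $L$, and satisfies the tangent-plane inequality
\begin{equation}\label{eqn:tangent}
\nabla\phi^L(y)^\top(x-y)\geq\phi^L(x)-\phi^L(y)\quad\text{for all }x\in\R^d.
\end{equation}

\begin{lemma}\label{lem:key}
Let $P\in\Pcal_d$, $\phi=\log\psi^*(P)$ and $L>0$. Then $Z=\int e^{\phi^L}$ satisfies
\[
1-\frac1Z\leq\frac{3d}{L\eta_P}.
\]
\end{lemma}

\begin{proof}
Draw $X\sim P$ and, independently, $Y$ with density $e^{\phi^L}/Z$. Consider the integrable random variable
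\[
T=\nabla\phi^L(Y)^\top(X-Y).
\]
For each fixed $x$, integration by parts in each coordinate gives
\[
\int(x-y)^\top\nabla e^{\phi^L(y)}\,\mathsf{d}y=d\int e^{\phi^L(y)}\,\mathsf{d}y;
\]
this is valid because $e^{\phi^L}$ is Lipschitz and decays exponentially. Hence $\E[T]=d$. By \eqref{eqn:tangent}, we have $T\geq\phi(X)-M$, and therefore $|T|\leq T+2\{M-\phi(X)\}$. Lemma~\ref{lem:dilation} now gives $\E|T|\leq3d$. On the other hand, conditioning on $Y$ and using the definition of $\eta_P$ shows that $\E|T|\geq\eta_P\,\E\norm{\nabla\phi^L(Y)}$. Thus
\begin{equation}\label{eqn:slope}
\E\norm{\nabla\phi^L(Y)}\leq 3d/\eta_P.
\end{equation}

Suppose that $\phi^L(y)>\phi(y)$. Then the maximum defining $\phi^L(y)$ is attained at some $x\neq y$, and $\phi^L(x)\geq\phi(x)=\phi^L(y)+L\norm{x-y}$. By \eqref{eqn:tangent}, this forces $\norm{\nabla\phi^L(y)}\geq L$ if the gradient exists. Since $\int e^\phi=1$, Markov's inequality and \eqref{eqn:slope} yield
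\[
1-\frac1Z=\frac1Z\int_{\{\phi^L>\phi\}}\bigl(e^{\phi^L}-e^{\phi}\bigr)\leq\mathbb{P}\bigl\{\norm{\nabla\phi^L(Y)}\geq L\bigr\}\leq\frac{3d}{L\eta_P}.\qedhere
\]
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}}
Write $f_P=e^{\phi_P}=\psi^*(P)$ and $f_Q=e^{\phi_Q}=\psi^*(Q)$, and put
\[
w=\dw(P,Q),\qquad\eps=\max\{\eps_P,\eps_Q\},\qquad\theta=\sqrt{dw/\eps}.
\]
We must show that $\dH(f_P,f_Q)\leq4\sqrt\theta$. This is trivial if $\theta=0$, when $P=Q$, and if $\theta\geq1/8$, when $4\sqrt\theta\geq\sqrt2$. So assume that $0<\theta<1/8$, and take
\[
L=\frac{4\theta}{w}=\frac{4d}{\theta\eps}.
\]
Since $w<\eps/64$, both $\eta_P$ and $\eta_Q$ exceed $15\eps/32$ by \eqref{eqn:eta}. For either distribution, Lemma~\ref{lem:key} then gives $1-1/Z\leq8\theta/5<1/5$, whence $Z\leq5/4$ and $Z-1\leq2\theta$. That is,
\begin{equation}\label{eqn:mass}
\int e^{\phi_P^L}\leq1+2\theta\qquad\text{and}\qquad\int e^{\phi_Q^L}\leq1+2\theta.
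\end{equation}

The function $\phi_P^L-\phi_Q^L$ is $2L$-Lipschitz, so \eqref{eqn:lip} gives
\[
\E_P\bigl[\phi_P^L(X)-\phi_Q^L(X)\bigr]+\E_Q\bigl[\phi_Q^L(X)-\phi_P^L(X)\bigr]\leq2Lw=8\theta.
\]
Exchanging $P$ and $Q$ if necessary, we may assume that the first term is at most $4\theta$. Let $g=e^{\phi_Q^L}$ and $A=\int\sqrt{f_Pg}\in(0,\infty)$. The normalized geometric mean $\sqrt{f_Pg}/A$ belongs to $\Fcal_d$, so by \eqref{eqn:def},
\[
\E_P[\phi_P(X)]\geq\tfrac12\E_P\bigl[\phi_P(X)+\phi_Q^L(X)\bigr]-\log A.
\]
These expectations are finite. Rearranging and using $\phi_P\leq\phi_P^L$, we obtain
\[
A-1\geq\log A\geq-\tfrac12\E_P\bigl[\phi_P^L(X)-\phi_Q^L(X)\bigr]\geq-2\theta.
\]
Together with \eqref{eqn:mass} and the inequality $g\geq f_Q$, this gives
\[
\dH^2(f_P,g)=1+\int g-2A\leq6\theta\qquad\text{and}\qquad\dH^2(g,f_Q)\leq\int(g-f_Q)\leq2\theta.
\]
By the triangle inequality, $\dH(f_P,f_Q)\leq(\sqrt6+\sqrt2)\sqrt\theta\leq4\sqrt\theta$. \qed

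\appendix
\section{Proof of the lower bound (Theorem~\ref{thm:lower})}\label{app:lower}

Let $g_\infty$ be the uniform density on $[-1,1]^d$, and for $\lambda\in(0,\infty)$ let
\[
g_\lambda(y)=\prod_{j=1}^d\frac{\lambda}{2(\lambda+1)}\,e^{-\lambda(|y_j|-1)_+},
\]
where $t_+=\max\{t,0\}$. Given $\lambda\in(0,\infty]$, draw $Y\sim g_\lambda$ and form $X$ by treating the coordinates independently: if $|Y_j|>1$ set $X_j=Y_j$, and otherwise set $X_j=\pm1$ with probabilities $(1\pm Y_j)/2$. Let $Q_\lambda\in\Pcal_d$ be the law of $X$, and let $P=Q_\infty$, which is uniform on $\{-1,1\}^d$.

By construction, $\E[X\mid Y]=Y$ and $g_\lambda(X)=g_\lambda(Y)$. For every $f\in\Fcal_d$, Jensen's inequality and the nonnegativity of Kullback--Leibler divergence therefore give
\[
\E[\log f(X)]\leq\E[\log f(Y)]\leq\E[\log g_\lambda(Y)]=\E[\log g_\lambda(X)].
\]
Thus $\psi^*(Q_\lambda)=g_\lambda$, and as $\lambda\to\infty$,
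\[
\dH^2\bigl(\psi^*(P),\psi^*(Q_\lambda)\bigr)=2-2\Bigl(\frac{\lambda}{\lambda+1}\Bigr)^{d/2}=\bigl(1+o(1)\bigr)\frac d\lambda.
\]
Coupling $X\sim Q_\lambda$ with its vector of signs, which has law $P$, shows that
\[
\dw(P,Q_\lambda)\leq\sum_{j=1}^d\E\bigl[(|Y_j|-1)_+\bigr]=\frac{d}{\lambda(\lambda+1)}\leq\frac d{\lambda^2}.
\]
Finally, for $X\sim P$ and $u\in\mathbb{S}_{d-1}$, the variable $S=u^\top X$ has $\E[S^2]=1$ and $\E[S^4]\leq3$. H\"older's inequality gives $1\leq(\E|S|)^{2/3}(\E[S^4])^{1/3}$, so $\eps_P\geq3^{-1/2}$. Combining the three estimates,
\[
\dH^4\bigl(\psi^*(P),\psi^*(Q_\lambda)\bigr)\cdot\frac{\max\{\eps_P,\eps_{Q_\lambda}\}}{\dw(P,Q_\lambda)}\geq\bigl(1+o(1)\bigr)\,3^{-1/2}d,
\]
and the theorem follows on taking fourth roots. \qed

\begin{thebibliography}{99}

\bibitem[Barber and Samworth(2021)]{BS}
R.~F. Barber and R.~J. Samworth.
Local continuity of log-concave projection, with applications to estimation under model misspecification.
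\emph{Bernoulli}, 27(4):2437--2472, 2021. arXiv:2002.06117.

\bibitem[Bobkov and Madiman(2011)]{BM}
S.~Bobkov and M.~Madiman.
The entropy per coordinate of a random vector is highly constrained under convexity conditions.
\emph{IEEE Transactions on Information Theory}, 57(8):4940--4954, 2011.

\bibitem[Cordero-Erausquin and Klartag(2015)]{CK}
D.~Cordero-Erausquin and B.~Klartag.
Moment measures.
\emph{Journal of Functional Analysis}, 268(12):3834--3866, 2015.

\bibitem[Cule and Samworth(2010)]{CS}
M.~Cule and R.~Samworth.
Theoretical properties of the log-concave maximum likelihood estimator of a multidimensional density.
\emph{Electronic Journal of Statistics}, 4:254--270, 2010.

\bibitem[Cule et~al.(2010)]{CSS}
M.~Cule, R.~Samworth, and M.~Stewart.
Maximum likelihood estimation of a multi-dimensional log-concave density.
\emph{Journal of the Royal Statistical Society, Series B}, 72(5):545--607, 2010.

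\bibitem[D\"umbgen et~al.(2011)]{DSS}
L.~D\"umbgen, R.~Samworth, and D.~Schuhmacher.
Approximation by log-concave distributions, with applications to regression.
\emph{Annals of Statistics}, 39(2):702--730, 2011.

\bibitem[Eldan and Klartag(2008)]{EK}
R.~Eldan and B.~Klartag.
Pointwise estimates for marginals of convex bodies.
\emph{Journal of Functional Analysis}, 254(8):2275--2293, 2008.

\bibitem[Eskenazis et~al.(2026)]{EGT}
A.~Eskenazis, A.~Giannopoulos, and N.~Tziotziou.
Functional perimeter and the dimensional Brunn--Minkowski inequality for log-concave measures.
arXiv:2605.02747, 2026.

\bibitem[Fresen(2013)]{Fre}
D.~Fresen.
A multivariate Gnedenko law of large numbers.
\emph{Annals of Probability}, 41(5):3051--3080, 2013.

\bibitem[Lov\'asz and Vempala(2007)]{LV}
L.~Lov\'asz and S.~Vempala.
The geometry of logconcave functions and sampling algorithms.
\emph{Random Structures \& Algorithms}, 30(3):307--358, 2007.

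\bibitem[Samworth(2025)]{Sam}
R.~J. Samworth.
Nonparametric inference under shape constraints: past, present and future.
arXiv:2509.26040, 2025.

\bibitem[Santambrogio(2016)]{San}
F.~Santambrogio.
Dealing with moment measures via entropy and optimal transport.
\emph{Journal of Functional Analysis}, 271(2):418--436, 2016.

\end{thebibliography}

\end{document}
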